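\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sum-free multiplicative subgroups]{Sum-free multiplicative subgroups and cyclotomic Ramsey colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a multiplicative subgroup of the finite field $\F_q$, and call $H$ sum-free if the equation
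\[
x+y=z
\]
has no solution in $H$. Classical character sum estimates force $|H|<q^{3/4}$, while the known infinite families have $|H|=O(q^{1/2})$. We construct sum-free subgroups of order $q^{2/3-o(1)}$ in every characteristic, and of order greater than $0.78\,q^{2/3}$ in characteristic two. In odd characteristic they also contain no three-term arithmetic progression.

In characteristic two we prove that $x+y=z$ is solvable in every triple of cosets of these subgroups, unless the three cosets coincide. Consequently Comer's finite field construction of Ramsey colorings succeeds for infinitely many numbers of colors. We also determine all sum-free subgroups in characteristic two whose order is a product of distinct Fermat numbers.
\end{abstract}

\maketitle

\section{Introduction}

A recurring principle in number theory and combinatorics is that a set which is closed under multiplication should look random under addition. For a subgroup $H$ of the multiplicative group $\F_q^*$, it predicts that
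\[
\left|\{(x,y,z)\in H^3: x+y=z\}\right|\approx \frac{|H|^3}{q}.
\]

The oldest instance comes from Fermat's equation. If $H$ is the group of nonzero $m$-th powers, then the left side vanishes exactly when $x^m+y^m=z^m$ has no solution in $\F_q$ with $xyz\neq 0$. Dickson \cite{Dickson} proved in 1909, for $m$ and $q$ prime, that solutions exist as soon as $q$ exceeds roughly $m^4$. Schur \cite{Schur} proved his theorem on monochromatic sums in order to give an elementary argument for large $q$. Dickson's bound holds over every finite field, because it uses only the absolute value of Jacobi sums. This paper concerns the converse question of how large a subgroup can be if it has no solutions at all.

\begin{definition}
A subset $H$ of a field is \emph{sum-free} if there are no $x,y,z\in H$, distinct or not, with $x+y=z$. We write $\sigma(q)$ for the largest order of a sum-free subgroup of $\F_q^*$. If $\F_s$ is a subfield, then $H$ is a \emph{cap over $\F_s$} if every subset of $H$ with at most three elements is linearly independent over $\F_s$.
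\end{definition}

A cap is sum-free, and in odd characteristic it contains no three-term arithmetic progression with nonzero difference.

In this notation the classical estimate reads $\sigma(q)<q^{3/4}$. Alon and Bourgain \cite{AB} took up the problem of lower bounds and proved that $\sigma(p)\geq cp^{1/3}$ for infinitely many primes $p$, where $c>0$ is an absolute constant. In fields of square order the circle
\[
\{x\in\F_{r^2}: x^{r+1}=1\}
\]
does better. If $x$ and $1-x$ both lie on it, then $x^2-x+1=0$, so the circle is sum-free when $r\equiv 1 \pmod 3$. In characteristic two this group underlies the codes of Zetterberg \cite{Zetterberg}. It also appears in recent work of Kable, Mills and Wright \cite{KMW}, along with several progression-free subgroups of small fields of characteristic three.

The circle has order about $q^{1/2}$, and we know of no earlier infinite family with a larger exponent. The exponent $1/2$ is also what the random model suggests, since the expected number of solutions to $x+y=1$ in $H$ is $|H|^2/q$. Is it the true threshold? Our first result shows that it is not, in any characteristic.

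\begin{theorem}\label{thm:main}
Let $s$ be a prime power, let $n\geq 1$ and let $q=s^{4^n}$. Put $\kappa=1$ if $s$ is even and $\kappa=2$ if $s$ is odd. Then the subgroup $H$ of $\F_q^*$ of order
\[
|H|=\prod_{i=0}^{n-1}\frac{s^{2\cdot 4^i}+1}{\kappa}>\kappa^{-n}\left(\frac qs\right)^{2/3}
\]
is a cap over $\F_s$. In particular, $H$ is sum-free.
\end{theorem}

Note that $\kappa^n\leq\sqrt{\log_s q}$. The proof rests on a classical fact, namely that the subgroup of order $r^2+1$ of a Singer cycle of $PG(3,r)$ has elliptic quadrics as its orbits \cite{Ebert}. Elliptic quadrics have long been used to build caps with exponent $2/3$ by product constructions (see \cite{EB}). The point here is that such a recursion can be run inside the multiplicative groups of a tower of fields, so that the result is again a group.

Characteristic two plays a special role. Let $f_i=2^{2^i}+1$ denote the $i$-th Fermat number. Taking $s=2$ in Theorem \ref{thm:main} gives the subgroup
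\begin{equation}\label{eq:Hn}
H_n\leq \F_{2^{4^n}}^* \quad\text{of order } f_1f_3\cdots f_{2n-1} \text{ and index } m_n=f_0f_2\cdots f_{2n-2}.
\end{equation}
The next theorem collects the numerical consequences of the construction.

\begin{theorem}\label{thm:quant}
The following statements hold.
\begin{itemize}
\item For every prime $p$,
\[
\frac23\leq\limsup_{e\to\infty}\frac{\log\sigma(p^e)}{\log p^e}\leq\frac34.
\]

\item If $q=2^{4^n}$ with $n\geq1$, then $\sigma(q)\geq |H_n|>0.78\,q^{2/3}$.

\item For infinitely many $m$ there is a finite field with more than $0.48\,m^3$ elements in which $x^m+y^m=z^m$ implies $xyz=0$.

\item For every $n\geq1$ there is $c_n>0$ such that, for infinitely many primes $p$, the field of order $q=p^{4^n}$ satisfies $\sigma(q)\geq c_n\,q^{(2-4^{-n})/3}$.

\item Let $I$ be a finite set of non-negative integers. In characteristic two, the multiplicative group of order $\prod_{i\in I}f_i$ is sum-free if and only if $0\notin I$ and $I$ contains no two consecutive integers.
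\end{itemize}
\end{theorem}

By the last item, $H_n$ is the largest sum-free subgroup of its field whose order is a product of Fermat numbers. For arbitrary subgroups we do not close the gap between $2/3$ and $3/4$. The method needs subfields, and it does not improve the bound of \cite{AB} for prime fields.

\subsection{A Ramsey theoretic viewpoint}

Let $H\leq\F_q^*$ have index $m$ and contain $-1$. Color each edge $\{x,y\}$ of the complete graph on $\F_q$ by the coset $(x-y)H$. This $m$-coloring has no monochromatic triangle exactly when $H$ is sum-free. Greenwood and Gleason \cite{GG} used such colorings to bound Ramsey numbers, and Comer \cite{Comer} studied the following stronger property.

\begin{definition}
A subgroup $H\leq \F_q^*$ with $-1\in H$ is a \emph{Comer subgroup} if, for any cosets $X_1,X_2,X_3$ of $H$, the equation
\[
x_1+x_2+x_3=0,\qquad x_t\in X_t,
\]
is solvable precisely when $X_1,X_2,X_3$ are not all equal.
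\end{definition}

A solution can be multiplied by any element of $H$. Thus in the coloring given by a Comer subgroup, every edge extends to a triangle with any prescribed colors on the other two sides, except that no triangle is monochromatic. Colorings with this property are called \emph{Ramsey colorings}. They are the representations of a family of relation algebras introduced by Maddux \cite{Maddux}.

Comer found such subgroups for $m\leq5$ in 1983. Computer searches by Maddux, Kowalski \cite{Kowalski}, Alm and Manske \cite{AM} and Alm \cite{Alm} produced them for all $m\leq 2000$ other than $8$ and $13$. Ramsey colorings with $8$ and $13$ colors were found recently by a different method \cite{GKPC}. These results treat one value of $m$ at a time (see also \cite{AAL}), and they leave open whether Comer's construction succeeds for infinitely many $m$. The difficulty is that $H$ has to be large enough to make all the mixed equations solvable, and still be sum-free. The groups \eqref{eq:Hn} settle this question.

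\begin{theorem}\label{thm:comer}
For every $n\geq1$, the group $H_n$ is a Comer subgroup of $\F_q^*$, where $q=2^{4^n}$. Consequently:
\begin{itemize}
\item Comer's construction yields a Ramsey coloring for each of the infinitely many numbers of colors $m_n=3,\ 51,\ 3342387,\dots$.
\item We have $H_n+H_n=\F_q\setminus H_n$, so $H_n$ lies in no larger sum-free subset of $\F_q$.
\item The complete graph on $q$ vertices is the edge-disjoint union of $m_n$ isomorphic arc-transitive triangle-free graphs of diameter two.
\end{itemize}
\end{theorem}

Alm \cite{Alm} proved that a prime field with a Comer subgroup of index $m>6$ has at most $m^4+5$ elements, and asked for a better bound. Over general finite fields, Theorem \ref{thm:comer} shows that the exponent in such a bound cannot be less than $3$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Basic setup}\label{sec:setup}

Let $r$ be a prime power and consider the fields
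\[
F=\F_r\ \subset\ L=\F_{r^2}\ \subset\ K=\F_{r^4}.
\]
We write $N(x)=x^{r^2+1}$ and $T(x)=x+x^{r^2}$ for the norm and the trace from $K$ to $L$. Every $x\in K$ satisfies
\begin{equation}\label{eq:quadratic}
x^2-T(x)x+N(x)=0\qquad\text{and}\qquad N(1+x)=1+T(x)+N(x).
\end{equation}

Let $\kappa=\gcd(2,r-1)$, and let $U$ be the subgroup of $K^*$ of order $(r^2+1)/\kappa$. This order is odd. Since $\gcd(r^2+1,r-1)$ divides $2$, it follows that
\begin{equation}\label{eq:disjoint}
U\cap F^*=\{1\}.
\end{equation}
Finally, let
\[
\Gamma=\{x\in K^*: N(x)\in F\}.
\]
This is a subgroup of $K^*$ which contains both $F^*$ and $U$.

\subsection{Sums on the elliptic cone}

As a subset of the four-dimensional $F$-vector space $K$, the group $\Gamma$ is the cone over an elliptic quadric. The following lemma says that no three points of the quadric are collinear. It is well known \cite{Ebert}, and it can also be read from the cyclotomic numbers computed in \cite{BMW}. We include the short proof.

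\begin{lemma}\label{lem:cone}
If $x$, $y$ and $x+y$ all lie in $\Gamma$, then $x/y\in F$.
\end{lemma}

\begin{proof}
Let $w=x/y$. Both $N(w)$ and $N(1+w)$ lie in $F$, so $T(w)\in F$ by \eqref{eq:quadratic}. Thus $w$ is a root of a quadratic polynomial over $F$, and hence $w\in L$. It follows that $T(w)=2w$ and $N(w)=w^2$. If $r$ is odd, then $2w\in F$ gives $w\in F$. If $r$ is even, then $w^2\in F$ gives $w\in F$, since squaring is injective on $K$ and maps $F$ onto itself.
\end{proof}

\subsection{Lifting a subgroup}

Lemma \ref{lem:cone} confines every three-term relation in $\Gamma$ to a single $F$-line. To remove these relations we replace the factor $F^*$ by a smaller group.

\begin{proposition}\label{pro:lift}
Let $A$ be a subgroup of $F^*$. Then $AU$ is a subgroup of $K^*$ of order $|A|(r^2+1)/\kappa$, and the following hold.
\begin{enumerate}
\item If $A$ is sum-free, then so is $AU$.
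\item If $A$ is a cap over a subfield $\F_s$ of $F$, then so is $AU$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:disjoint}, each element of $AU$ is uniquely of the form $au$ with $a\in A$ and $u\in U$. This gives the order.

Consider a relation $\sum_t c_ta_tu_t=0$ with two or three terms, where $c_t\in F^*$, $a_t\in A$ and $u_t\in U$. All the terms lie in $\Gamma$, and they are proportional over $F$. This is clear for two terms, and for three terms it follows from Lemma \ref{lem:cone}. By \eqref{eq:disjoint}, the $u_t$ are therefore equal, and so $\sum_t c_ta_t=0$.

Taking the coefficients $1,1,-1$ proves (1). For (2), note that if the elements $a_tu_t$ are distinct and the $u_t$ are equal, then the $a_t$ are distinct. A linear dependence over $\F_s$ among at most three elements of $AU$ thus yields one in $A$.
\end{proof}

\subsection{The tower}

We now iterate the lifting step.

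\begin{proof}[Proof of Theorem \ref{thm:main}]
The trivial subgroup of $\F_s^*$ is a cap over $\F_s$. Apply Proposition \ref{pro:lift} successively with $r=s^{4^i}$ for $i=0,1,\dots,n-1$. The result is a subgroup of $\F_q^*$ which is a cap over $\F_s$ and has the stated order. The lower bound follows from
\[
\prod_{i=0}^{n-1}s^{2\cdot4^i}=s^{2(4^n-1)/3}=(q/s)^{2/3}.\qedhere
\]
\end{proof}

\section{Quantitative Results}

We first record the classical upper bound, in the explicit form that is needed in the next section.

\begin{proposition}\label{pro:upper}
Let $q>2$ and let $H\leq\F_q^*$ have index $m\leq q^{1/4}$. Then $H$ is not sum-free. In particular, $\sigma(q)<q^{3/4}$.
\end{proposition}

\begin{proof}
The case $m=1$ is clear, so let $m\geq2$. Let $Z$ be the number of $x\in H$ with $1-x\in H$. Then
\[
m^2Z=\sum_{\chi,\chi'}\ \sum_{x\neq0,1}\chi(x)\chi'(1-x),
\]
where $\chi$ and $\chi'$ run over the characters of $\F_q^*/H$. The inner sum equals $q-2$ when both characters are trivial. It has modulus $1$ for the $3(m-1)$ pairs in which exactly one of $\chi$, $\chi'$, $\chi\chi'$ is trivial. For the other $(m-1)(m-2)$ pairs it is a Jacobi sum of modulus $\sqrt q$ (see \cite[Chapter 5]{LN}). Since $\sqrt q\geq m^2\geq4$, we obtain
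\[
m^2Z\geq q+1-3m-(m-1)(m-2)\sqrt q\geq(3m-2)\sqrt q-(3m-1)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first four items of Theorem \ref{thm:quant}]
The first item combines Proposition \ref{pro:upper} with the case $s=p$ of Theorem \ref{thm:main}.

Let $q=2^{4^n}$. The first factor of $|H_n|$ is $5=\frac54\cdot2^2$, so
\[
|H_n|\geq\tfrac54(q/2)^{2/3}>0.78\,q^{2/3}.
\]
It follows that $m_n^3<q^3/|H_n|^3\leq\frac{256}{125}q$. As $H_n$ is the group of nonzero $m_n$-th powers, this proves the second and third items.

By the theorem of Alon and Bourgain \cite{AB}, infinitely many prime fields $\F_p$ contain a sum-free subgroup of order at least $cp^{1/3}$. Applying Proposition \ref{pro:lift} to it $n$ times gives a sum-free subgroup of $\F_q^*$, where $q=p^{4^n}$, of order at least
\[
2^{-n}c\,p^{1/3}(q/p)^{2/3}=2^{-n}c\,q^{(2-4^{-n})/3}.\qedhere
\]
\end{proof}

\section{Extremal Subgroups}

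Here we prove the last item of Theorem \ref{thm:quant}. Recall that the Fermat numbers satisfy
\begin{equation}\label{eq:fermat}
f_0f_1\cdots f_{i-1}=2^{2^i}-1=f_i-2.
\end{equation}
For a finite set $I$ of non-negative integers, let $H(I)$ be the multiplicative group of order $\prod_{i\in I}f_i$ in an algebraic closure of $\F_2$.

\begin{theorem}\label{thm:fermat}
The group $H(I)$ is sum-free if and only if $0\notin I$ and $I$ contains no two consecutive integers.
\end{theorem}

\begin{proof}
If $0\in I$, then $H(I)$ contains $\F_4^*$, which is not sum-free. If $i$ and $i+1$ both lie in $I$, put $r=2^{2^i}$. Then $H(I)$ contains the subgroup of $\F_{r^4}^*$ of order $(r+1)(r^2+1)$. This subgroup has index $r-1$, so it is not sum-free by Proposition \ref{pro:upper}.

For the converse we use induction on $|I|$, the empty set being trivial. Let $i\geq1$ be the largest element of $I$, and put $r=2^{2^{i-1}}$, so that $f_i=r^2+1$. The other elements of $I$ are at most $i-2$. By \eqref{eq:fermat}, the group $A=H(I\setminus\{i\})$ therefore lies in $\F_r^*$. It is sum-free by induction, and so $H(I)=AU$ is sum-free by Proposition \ref{pro:lift}.
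\end{proof}

\begin{corollary}
Among the sum-free groups $H(I)$ contained in the field of order $2^{4^n}$, the largest is $H_n$.
\end{corollary}

\begin{proof}
The groups $H(I)$ in this field are those with $I\subseteq\{0,\dots,2n-1\}$. By \eqref{eq:fermat}, each Fermat number exceeds the product of all smaller ones. The largest admissible product is therefore obtained greedily from the top, which gives $I=\{2n-1,2n-3,\dots,1\}$.
\end{proof}

\begin{example}
Since $f_0,\dots,f_4$ are prime, every subgroup of $\F_{2^{32}}^*$ has the form $H(I)$. Hence
\[
\sigma(2^4)=5,\qquad\sigma(2^8)=17,\qquad\sigma(2^{16})=1285,\qquad\sigma(2^{32})=1114129.
\]
\end{example}

\section{Cyclotomic Colorings}

This section contains the proof of Theorem \ref{thm:comer}, and all fields in it have characteristic two. We show that the Comer property passes from $A$ to $AU$ when $A$ is large. This applies from $A=H_2$ onward. The groups $H_1$ and $H_2$ are treated by a direct calculation.

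\subsection{Character sums}

For a finite field $E$, let $\psi_E(x)=(-1)^{\Tr_{E/\F_2}(x)}$. We use two standard results. The first concerns Gauss sums and includes the Hasse--Davenport relation \cite[Theorems 5.11 and 5.14]{LN}. In the notation of Section \ref{sec:setup}, it reads as follows.

\begin{lemma}\label{lem:gauss}
Let $\chi$ be a character of $L^*$ and let $G(\chi)=\sum_{x\in L^*}\chi(x)\psi_L(x)$. Then
\[
\sum_{x\in K^*}\chi(N(x))\psi_K(x)=-G(\chi)^2,
\]
and $|G(\chi)|=\sqrt{|L|}$ if $\chi$ is non-trivial.
\end{lemma}

The second is a special case of Weil's bound for mixed character sums \cite{Weil}. The version for rational functions is given in \cite{CM}.

\begin{lemma}\label{lem:weil}
Let $F=\F_r$ and $g\in F(X)$. Suppose that $g$ has one or two poles on the projective line over $\overline F$, and that they are simple and different from $0$ and $\infty$. Then, for every character $\lambda$ of $F^*$,
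\[
\Bigg|\sum_{\substack{h\in F^*\\ g(h)\neq\infty}}\lambda(h)\psi_F(g(h))\Bigg|\leq4\sqrt r.
\]
\end{lemma}

To see where the constant comes from, note that a function with a simple pole is not of the form $g_1^2+g_1+c$. If $g$ has $\ell$ poles, then the $L$-function of the sum is a polynomial of degree $-2+2+2\ell\leq4$, where $0$ and $\infty$ contribute $1$ each and every pole contributes $2$.

Given cosets $X_1,X_2,X_3$ of a subgroup $H\leq\F_q^*$, let $\nu$ be the number of solutions of $x_1+x_2+x_3=0$ with $x_t\in X_t$. The \emph{period} of a coset $X$ is $\eta(X)=\sum_{x\in X}\psi_{\F_q}(x)$. By the orthogonality of additive characters,
\begin{equation}\label{eq:count}
q\nu=|H|^3+|H|\sum_{X\in\F_q^*/H}\eta(XX_1)\,\eta(XX_2)\,\eta(XX_3).
\end{equation}

\begin{example}[The coloring of Greenwood and Gleason \cite{GG}]\label{ex:16}
The group $H_1$ consists of the fifth roots of unity in $\F_{16}$. The four primitive ones have trace $1$, and $1$ has trace $0$, so $\eta(H_1)=-3$. The other two cosets are exchanged by squaring, and the three periods add up to $-1$. Hence the other two periods equal $1$. By \eqref{eq:count}, we have $\nu=10$ when exactly two of the $X_t$ are equal and $\nu=5$ when they are distinct. Thus $H_1$ is a Comer subgroup.
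\end{example}

\subsection{Lifting Comer subgroups}

We return to the notation of Section \ref{sec:setup}, now with $r$ even. Then $U$ is the kernel of $N$, and $N$ acts on $L$ by squaring. Every subgroup $A$ of $F^*$ has odd order, so
\[
AU=N^{-1}(A),
\]
and the cosets of $AU$ are the sets $N^{-1}(\alpha A)$ with $\alpha\in L^*$.

\begin{proposition}\label{pro:comerlift}
Let $A$ be a Comer subgroup of $F^*$, and let $X_1,X_2,X_3$ be cosets of $H=AU$ which are not all equal. Then $\nu>0$ in each of the following cases:
\begin{enumerate}
\item $X_1,X_2,X_3$ lie in a single coset of $\Gamma$;
\item $|A|>4\sqrt r$.
\end{enumerate}
\end{proposition}

\begin{proof}
After scaling we may assume that $X_3=H$. Write $X_1=N^{-1}(\alpha A)$ and $X_2=N^{-1}(\beta A)$, where $\alpha,\beta\in L^*$ are not both in $A$. It is enough to find $y\in K$ with
\begin{equation}\label{eq:goal}
N(1+y)\in\alpha A\qquad\text{and}\qquad N(y)\in\beta A.
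\end{equation}

In case (1) we have $\alpha,\beta\in F$. As $A$ is a Comer subgroup, there is $v\in\beta A$ with $1+v\in\alpha A$. Then $y=\sqrt v$ satisfies \eqref{eq:goal}.

Now suppose that (2) holds and (1) does not. Exchanging $X_1$ and $X_2$ if necessary, we may assume that $\beta\notin F$. For $h\in A$ the values $(\beta h)^{r+1}=\beta^{r+1}h^2$ are distinct, so we can fix $v\in\beta A$ with $v^{r+1}\neq1$. Note that $v\notin F$.

For $h\in A$, put $t_h=1+v+\alpha h\in L$. If $t_h=0$, then $y=\sqrt v\in L$ satisfies \eqref{eq:goal}. Suppose instead that $t_h\neq0$ and $\psi_L(\sqrt v/t_h)=-1$. Then $\Tr_{L/\F_2}(v/t_h^2)=1$, so the polynomial $Y^2+t_hY+v$ is irreducible over $L$. A root $y\in K$ has
\[
N(y)=v\qquad\text{and}\qquad N(1+y)=1+t_h+v=\alpha h,
\]
and \eqref{eq:goal} holds again.

It remains to rule out the possibility that $t_h\neq0$ and $\psi_L(\sqrt v/t_h)=1$ for every $h\in A$. Put $\gamma=(1+v)/\alpha$ and $\delta=\sqrt v/\alpha$, both of which are nonzero. Then $\psi_L(\sqrt v/t_h)=\psi_F(g(h))$, where
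\[
g(X)=\frac{\delta}{X+\gamma}+\frac{\delta^r}{X+\gamma^r}\in F(X).
\]
If $g=0$, then $\gamma$ and $\delta$ lie in $F$, and hence so does $(\gamma/\delta)^2=v+v^{-1}$. Since $v\notin F$, its conjugate over $F$ would then be $v^{-1}$, contrary to $v^{r+1}\neq1$. Thus $g\neq0$, and $g$ satisfies the hypotheses of Lemma \ref{lem:weil}. Averaging that lemma over the characters $\lambda$ of $F^*/A$ gives
\[
|A|=\sum_{h\in A}\psi_F(g(h))\leq4\sqrt r,
\]
which contradicts (2).
\end{proof}

\subsection{The field of order $2^{16}$}

The group $H_1$ is too small for the second case of Proposition \ref{pro:comerlift}. We deal with $H_2$ by computing its periods.

\begin{proposition}\label{pro:base}
The group $H_2$, of order $1285$ and index $51$, is a Comer subgroup.
\end{proposition}

Throughout this subsection $r=16$ and $A=H_1$, so that $H_2=AU$. Choose $\varepsilon,\zeta\in L^*$ of orders $3$ and $17$. The cosets of $A$ in $L^*$ are the sets $\varepsilon^a\zeta^bA$ with $(a,b)\in\Z/3\times\Z/17$. Let $\rho(a,b)$ be the period of this coset in $L$, and let $\eta(a,b)$ be the period of its preimage under $N$ in $K$. With $\omega=e^{2\pi i/3}$, put
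\[
\rho_l(b)=\sum_a\omega^{la}\rho(a,b),\qquad\eta_l(b)=\sum_a\omega^{la}\eta(a,b)\qquad(l\in\Z/3).
\]
We write $\delta_0$ for the indicator function of $0\in\Z/17$. A \emph{square} will mean an element of $\{\pm1,\pm2,\pm4,\pm8\}$, the subgroup of $(\Z/17)^*$ generated by $2$, and the other eight nonzero residues are \emph{non-squares}.

\begin{lemma}\label{lem:periods}
For a suitable choice of $\zeta$ we have
\[
\eta_0=15-256\,\delta_0,\qquad\eta_1=-16V,\qquad\eta_2=-16\overline V,
\]
where $V$ is the even function on $\Z/17$ determined by
\[
V(0)=4,\qquad V(1)=3\sqrt{-3},\qquad V(3)=2+\omega,\qquad V(2b)=\overline{V(b)}.
\]
Moreover, $\sum_bV(b+d)\overline{V(b)}=256\,\delta_0(d)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gauss}, the functions $\eta$ and $-\rho*\rho$ on $\Z/3\times\Z/17$ have the same Fourier transform. Hence $\eta_l=-\rho_l*\rho_l$, where $*$ now denotes convolution on $\Z/17$.

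The trace of $\varepsilon^a\zeta^b$ from $L$ to $F$ is $\varepsilon^a\tau_b$, where $\tau_b=\zeta^b+\zeta^{-b}$. This vanishes only for $b=0$. By Example \ref{ex:16},
\[
\rho(a,b)=\begin{cases}5&\text{if }b=0,\\-3&\text{if }\varepsilon^a\tau_b\in A,\\1&\text{otherwise.}\end{cases}
\]
Thus $\rho_0=16\delta_0-1$, which gives the formula for $\eta_0$. Also $\rho_1=-4W$, where $W(0)=0$ and, for $b\neq0$, we set $W(b)=\omega^a$ for the unique $a$ with $\varepsilon^a\tau_b\in A$. Therefore $\eta_1=-16V$ with $V=W*W$, and $\eta_2=\overline{\eta_1}$ because $\eta$ is real.

Every Fourier coefficient of $\rho_1$ is the Gauss sum of a non-trivial character of $L^*$, so it has modulus $16$. The Fourier coefficients of $W$ and $V$ therefore have modulus $4$ and $16$ respectively. This proves the last assertion, and it shows that $|\sum_bW(b)|=4$.

Since $\tau_{2b}=\tau_b^2$, we have $W(2b)=\overline{W(b)}$. Consequently the sum of $W$ over the squares is $8$ if $W$ is identically $1$ there, and $-4$ otherwise. The same holds for the non-squares. As the total has modulus $4$, the function $W$ is identically $1$ on exactly one of the two classes. Replacing $\zeta$ by a power, we may assume that $W(1)=1$ and $W(3)=\omega$. This determines $W$:
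\[
\begin{array}{c|cccccccc}
b&\pm1&\pm2&\pm3&\pm4&\pm5&\pm6&\pm7&\pm8\\\hline
W(b)&1&1&\omega&1&\omega&\omega^2&\omega^2&1
\end{array}
\]
Convolving this table with itself, we find
\begin{align*}
V(0)&=8+4\omega+4\omega^2=4,\\
V(1)&=2(2+4\omega+\omega^2)+1=3+6\omega=3\sqrt{-3},\\
V(3)&=2(3+2\omega+2\omega^2)+\omega=2+\omega.
\end{align*}
The symmetries of $V$ follow from those of $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:base}]
The group $H_2$ is sum-free by Theorem \ref{thm:main}. Let $X_1,X_2,X_3$ be cosets which are not all equal, and let $X_t$ correspond to $(a_t,b_t)$. If $b_1=b_2=b_3$, then $\nu>0$ by the first case of Proposition \ref{pro:comerlift}. Assume from now on that the $b_t$ are not all equal.

Substituting $\eta(a,b)=\frac13\sum_l\omega^{-la}\eta_l(b)$ into \eqref{eq:count} gives
\[
\frac{9\nu}{1285}=2^{-16}\Bigg(3855^2+\sum_{l_1+l_2+l_3=0}\omega^{-(l_1a_1+l_2a_2+l_3a_3)}\sum_b\prod_{t=1}^3\eta_{l_t}(b+b_t)\Bigg).
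\]
We evaluate the nine terms by Lemma \ref{lem:periods}. Let $M$ be the contribution of $3855^2$ together with $(l_1,l_2,l_3)=(0,0,0)$. If the $b_t$ are distinct, then
\[
M=2^{-16}\left(3855^2+17\cdot15^3-3\cdot256\cdot15^2\right)=225.
\]
If two of them are equal, there is an additional term $256^2\cdot15$ in the bracket, and $M=240$.

The triples $(0,1,2)$ and $(0,2,1)$ together contribute $2\re(\theta_1B_1)$, where $\theta_1$ is a cube root of unity and
\[
B_1=15\,\delta_0(b_2-b_3)-V(b_2-b_1)\overline{V(b_3-b_1)}.
\]
The other four permutations of $(0,1,2)$ contribute $2\re(\theta_2B_2)+2\re(\theta_3B_3)$, with $B_2$ and $B_3$ defined by permuting the indices cyclically. Finally, $(1,1,1)$ and $(2,2,2)$ each contribute at most $C/16$ in modulus, where
\[
C=\sum_b|V(b+b_1)V(b+b_2)V(b+b_3)|.
\]
Hence
\begin{equation}\label{eq:lower}
\frac{9\nu}{1285}\geq M+2\sum_{t=1}^3\re(\theta_tB_t)-\frac C8.
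\end{equation}

The function $|V|^2$ equals $27$ on the squares, $3$ on the non-squares and $16$ at zero. In other words, $|V|^2=15+12\phi+\delta_0$, where $\phi$ is the Legendre symbol modulo $17$. For $d\neq0$ we have $\sum_b\phi(b)\phi(b+d)=-1$, and so
\[
\sum_b|V(b)V(b+d)|^2=17\cdot225-144+30+24\phi(d)\leq3735.
\]
Since $\sum_b|V(b)|^2=256$, the Cauchy--Schwarz inequality gives $C/8\leq2\sqrt{3735}<123$. There are now three cases.

\smallskip
\emph{Two of the $b_t$ are equal,} say $b_2=b_3$. Then $|B_1|=12$, and $|B_2|$ and $|B_3|$ are at most $4\sqrt{27}<21$. The right side of \eqref{eq:lower} exceeds $240-108-123>0$.

\smallskip
\emph{The $b_t$ are distinct and one of their differences is a non-square.} Then two of the $|B_t|$ are at most $9$ and the third is at most $27$. The right side of \eqref{eq:lower} exceeds $225-90-123>0$.

\smallskip
\emph{The $b_t$ are distinct and all their differences are squares.} The only residues $c$ for which $c$ and $c-1$ are both squares are $2$, $9=2^{-1}$ and $-1$. Hence the $b_t$ form an arithmetic progression, and after relabelling we have $b_2=b_1+d$ and $b_3=b_1-d$ with $d$ a square. Then
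\[
B_1=-|V(d)|^2=-27,\qquad B_2=B_3=-V(d)^2=27.
\]
A cube root of unity has real part $1$ or $-\frac12$, so $2\sum_t\re(\theta_tB_t)\geq-54-27-27=-108$. Since $|V|$ is invariant under multiplication by $d$, we have $C=\sum_b|V(b-1)V(b)V(b+1)|$. The terms with $b=0,\pm1$ are equal to $108$, and those with $b=\pm2,\dots,\pm8$ are $3\sqrt3$ times $9,9,3,3,1,3,9$ respectively. Thus $C=324+222\sqrt3<712$, and the right side of \eqref{eq:lower} exceeds $225-108-89>0$.
\end{proof}

\subsection{The induction}

We can now complete the argument.

\begin{proof}[Proof of Theorem \ref{thm:comer}]
The cases $n=1$ and $n=2$ are Example \ref{ex:16} and Proposition \ref{pro:base}. Let $n\geq2$, suppose that $H_n$ is a Comer subgroup, and put $r=2^{4^n}$. Since $f_{2n-1}=\sqrt r+1$, we have
\[
|H_n|\geq f_1f_{2n-1}>4\sqrt r.
\]
The group $H_{n+1}=H_nU$ is sum-free by Theorem \ref{thm:main}, and Proposition \ref{pro:comerlift} shows that it is a Comer subgroup.

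The first item of the theorem is now immediate. For the second, the Comer property shows that $H_n+H_n$ contains $0$ and every coset other than $H_n$, and is disjoint from $H_n$. For the third, the color classes are permuted transitively by the dilations of $\F_q$, and the maps $x\mapsto hx+c$ with $h\in H_n$ and $c\in\F_q$ act transitively on the arcs of each class. Each class is triangle-free and has diameter two by the second item.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:comer} does not carry over to odd characteristic. There $F^*U$ has index two in $\Gamma$, and by Lemma \ref{lem:cone} the sumset $AU+AU$ misses $\Gamma\setminus F^*U$. We do not know whether Comer subgroups of arbitrarily large index exist in odd characteristic, and in particular in prime fields.
\end{remark}

\end{document}
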